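# Aubry transition and complete devil's staircase of Coulomb chains in periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ions in an optical lattice form a Frenkel-Kontorova chain with interactions $1/r^\alpha$ and $\alpha=1$. It has been argued that at this exponent the devil's staircase disappears in the thermodynamic limit and the sliding-to-pinned transition becomes a crossover. We determine classical ground states rigorously in shallow and in deep lattices, for every $\alpha>0$ and without a harmonic approximation. In a shallow analytic lattice the infinite chain slides at Diophantine densities, and in a deep lattice it is pinned. Neither threshold depends on the interaction range $N$, so the Aubry transition survives for Coulomb forces. In the deep lattice the staircase is complete. Its steps of period $q$ have an asymptotic width proportional to $q^{-\alpha-1}$, with a prefactor independent of the substrate. For $\alpha>1$ the incommensurate set has Hausdorff dimension $2/(\alpha+1)$. For $\alpha=1$ each step shrinks as $1/\ln N$, but the steps still fill the mismatch axis, and $\ln q/\ln N$ becomes uniformly distributed on $[0,1]$.

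## I. Introduction

A string of trapped ions in a standing wave is subject to two competing lengths, the spacing set by the Coulomb repulsion and the period of the light. With nearest-neighbour forces, such a competition produces the Aubry transition from sliding to pinning and a devil's staircase of commensurate phases [1]. Signatures of the transition have been found in simulations of ion chains [2] and in experiments with a few ions [3]. Its fate in a long chain is less clear, because the Coulomb energy is not additive.

Menu, Yago Malo, Vuletić, Chiofalo and Morigi [4] studied this question with harmonic long-range springs and a piecewise parabolic substrate. Extending Ref. [5], they mapped the model onto an Ising chain and applied the theory of convex lattice gases [6,7]. They obtained a staircase for $\alpha>1$. For $\alpha=1$ they argued that its steps vanish and that the Aubry transition is only a crossover.

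The rigorous results known to us do not decide this case. Completeness of the staircase is proved for convex lattice gases [8,9] and for strongly pinned nearest-neighbour chains [8,10]. Shi and Xue recently proved it for all twist maps with uniformly hyperbolic ground states, and showed that it fails when KAM circles have positive measure [11]. A long-range chain, however, is not a twist map. KAM theory has been extended to infinite range [12], but under a decay condition. In the form of Ref. [13], it requires $\sum_n n^4M_n<\infty$, where $M_n$ bounds the derivatives of the interaction of range $n$. The Coulomb spring constants decay only as $n^{-3}$.

Here we treat the full power-law interaction and smooth substrates, including the sinusoidal one. For shallow lattices we prove a KAM theorem that needs only summable spring constants. It uses the Newton scheme of Refs. [12,14] and a factorization of the linearized operator due to Kozlov [15] and to He and You [16]. The latter treat finitely many couplings and bound the perturbation by a sum over them. We replace that sum by a supremum, which admits infinite range. For deep lattices we derive an exact formula for the steps that requires no reduction to pairwise spin couplings.

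Section II defines the model. Section III establishes the sliding phase. Section IV treats the pinned chain and the Coulomb limit, and Sec. V concludes. The appendices contain the longer estimates.

## II. Long-range chain on a periodic substrate

### A. The model

We measure lengths in units of the lattice period and consider

$$H=\sum_j V(x_j)+\sum_j\sum_{n=1}^{N}W_n(x_{j+n}-x_j),\qquad V=V_0f. \tag{1}$$

The range $N$ may be infinite. The function $f$ has period 1 and minimum 0. It is either $C^2$ or the piecewise parabola $4\,\mathrm{dist}(x,\mathbb Z)^2$. For $\alpha>0$ and $s=\alpha+2$ we treat two interactions together:

$$W_n(r)=\frac{W_0}{r^{\alpha}}\ \ \text{(full model)},\qquad W_n(r)=\frac{K r^2}{2n^{s}}\ \ \text{(harmonic model)}.$$

In the full model the ions are ordered, $x_j<x_{j+1}$. In both models $W_n''(n\omega)=K(\omega)n^{-s}$, where $K(\omega)$ equals $\alpha(\alpha+1)W_0\omega^{-s}$ and $K$, respectively.

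The mean spacing $\omega$ lies in a fixed bounded interval $I=(\omega_-,\omega_+)$ with $\omega_->2$. For convenience its endpoints are quadratic irrationals. The energy unit is $K(\omega_-)=1$, so the parameter $g$ of Ref. [4] is $1/(8V_0)$. Fractions $p/q$ are in lowest terms. Constants $c$, $C$ and $O(\cdot)$ depend on $\alpha$, $I$ and $f$. In Sec. IV and Appendices B and C they also depend on $V_0$. They never depend on $N$ or $q$.

### B. Equilibrium configurations

A *ring* with spacing $\omega=p/q$ is a configuration with $x_{j+\nu q}=x_j+\nu p$ for some integer $\nu\ge1$. Its energy is (1) summed over one period, with $W_n(n\omega)$ subtracted from each bond. This converges for every $\alpha>0$, also when $N=\infty$. We use the following standard property [1,17].

**Lemma 1.** *Ring ground states exist and have no ion on a cusp of $f$. In each of them $x_{j+n}-x_j-k$ has the sign of $n\omega-k$, for all integers $j,n,k$. In particular, the period is $q$, the distance $x_{j+n}-x_j$ lies in $[\lfloor n\omega\rfloor,\lceil n\omega\rceil]$, and the integer nearest to $x_j$ is $m_j=\lfloor j\omega+\theta\rfloor$ for some $\theta$.*

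*Proof.* By Jensen's inequality, the bonds of each range contribute a nonnegative energy. Those of range one confine the configuration, so a minimum exists. The slope of $f$ jumps downwards at a cusp, which excludes cusps.

Since $W_n$ is convex, the sitewise maximum and minimum of two rings have a total energy no larger than that of the two rings. They are therefore ground states if the two rings are. Moreover, $\partial H/\partial x_j$ is nonincreasing in every other coordinate and strictly decreasing in $x_{j\pm1}$. Hence two ordered equilibria that touch coincide, and any two ground states are equal or strictly ordered.

Apply this to $x_j$ and $x_{j+n}-k$, whose mean difference is $n\omega-k$. It follows that $x_j-k$ is an increasing function of $j\omega-k$, which gives the remaining claims. ∎

### C. Friction and staircase

The static friction $F_c(p/q)$ is the supremum of the forces $F$ for which some ring with spacing $p/q$ satisfies $\partial H/\partial x_j=F$ for all $j$. For irrational $\omega$ we set $F_c(\omega)=\limsup_{p/q\to\omega}F_c(p/q)$.

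Whenever we discuss the staircase, we assume $N<\infty$ or $\alpha>1$. The ground-state energy per ion $\beta(\omega)$, without the subtraction, is then finite. Its value without substrate is

$$\beta_0(\omega)=\sum_{n\le N}W_n(n\omega),\qquad \beta_0''=K(\omega)Z_N,\qquad Z_N=\sum_{n\le N}n^{-\alpha}.$$

Jensen's inequality and the equally spaced trial state give

$$0\le\beta-\beta_0\le\max V. \tag{2}$$

Joining long stretches of two ground states shows that $\beta$ is convex on the rationals, so it extends continuously to real $\omega$.

The staircase $\omega(\mu)$ is obtained by minimizing $\beta(\omega)-\mu\omega$. The step at $p/q$ has a width $\Delta\mu(p/q)$ equal to the jump of $\beta'$. Let $M$ be the length of the interval of $\mu$ that corresponds to $I$. The *locked fraction* is $M^{-1}\sum_{p/q\in I}\Delta\mu(p/q)$, and the staircase is *complete* if this equals one.

Without substrate, the same $\mu$ would give the spacing $d_0$ defined by $\beta_0'(d_0)=\mu$. In the harmonic model $\mu=KZ_Nd_0$, and the minimization is that for the springs $K(r-nd_0)^2/(2n^s)$ of Ref. [4]. The fractional part of $d_0$ is the mismatch. Our $N$ plays the role of the ion number at which the sums of Ref. [4] are cut off.

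## III. Ground state of the shallow lattice

### A. The sliding phase

For $0<\gamma\le1$ let

$$\mathcal D_\gamma=\{\omega\in\bar I:\ \mathrm{dist}(k\omega,\mathbb Z)\ge\gamma k^{-2}\text{ for all }k\ge1\}.$$

Summing the excluded intervals gives $|I\setminus\mathcal D_\gamma|\le C\gamma$.

**Theorem 1.** *Let $f$ be real analytic, $\alpha>0$ and $N\le\infty$. If $V_0\le c\gamma^4$ and $\omega\in\mathcal D_\gamma$, the following hold.*

*(a) There is an increasing analytic function $h(\theta)=\theta+u(\theta)$, with $u$ periodic and $|u|+|u'|\le CV_0/\gamma^2$, such that $x_j=h(\theta+j\omega)$ is a ground state for every $\theta$. That is, no displacement of finitely many ions lowers its energy. Its phonon spectrum is gapless.*

*(b) $F_c(p/q)\le C|p/q-\omega|$ for all $p/q\in I$. In particular, $F_c(\omega)=0$.*

*(c) If $N<\infty$ or $\alpha>1$, the locked fraction is at most $CV_0^{1/4}$.*

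Write $\nabla_nu(\theta)=u(\theta+n\omega)-u(\theta)$. The configurations in (a) are equilibria if

$$\mathcal E[u]:=V'(\theta+u)+\sum_{n\le N}\nabla_{-n}W_n'(n\omega+\nabla_nu)=0. \tag{3}$$

Appendix A solves this equation with the stated bound on $u$. We now derive the other claims.

### B. Minimality and phonons

A continuous family of equilibria is known to consist of minimizers [18]. We need a quantitative form of this fact. Use the coordinates $x_j=h(\xi_j)$ and put $\Psi_n(\xi,\eta)=W_n(h(\eta)-h(\xi))$. With $\epsilon=\max|u'|$,

$$a_n:=-\partial_\xi\partial_\eta\Psi_n=W_n''\big(h(\eta)-h(\xi)\big)h'(\xi)h'(\eta)=(1+O(\epsilon))\,W_n''(\eta-\xi).$$

Define

$$R_n(\xi,\eta)=\int_{\xi+n\omega}^{\eta}d\eta'\int_{\xi}^{\eta'-n\omega}d\xi'\,a_n(\xi',\eta').$$

The estimate for $a_n$ gives, with $r=\eta-\xi$,

$$R_n=(1+O(\epsilon))\big[W_n(r)-W_n(n\omega)-W_n'(n\omega)(r-n\omega)\big]\ge0. \tag{4}$$

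The functions $\Psi_n$ and $R_n$ have the same mixed derivative, so $\Psi_n=R_n+P_n(\xi)+Q_n(\eta)$. The gradient of $R_n$ vanishes on the line $r=n\omega$. Therefore

$$P_n'(\xi)=-W_n'\big(h(\xi+n\omega)-h(\xi)\big)h'(\xi),\qquad Q_n'(\eta)=W_n'\big(h(\eta)-h(\eta-n\omega)\big)h'(\eta).$$

These derivatives are periodic and $O(n^{-\alpha-1})$. By (3),

$$(V\circ h)'+\sum_n(P_n'+Q_n')=h'\mathcal E=0. \tag{5}$$

Displacing finitely many ions from $\xi_j=\theta+j\omega$ thus changes the energy by exactly $\sum_{j,n}R_n(\xi_j,\xi_{j+n})\ge0$.

For a displacement $\xi_j\to\xi_j+w_j$, the second variation is $\sum_{j,n}a_n(w_{j+n}-w_j)^2$. Let $w$ be the indicator of $L$ consecutive sites. The second variation is then at most $C\sum_n n^{1-s}<\infty$, while the squared norm of the displacement grows like $L$. The spectrum therefore reaches zero, which completes (a).

### C. Static friction

Let $\omega'=p/q$ and $y_j=h(\theta+j\omega')$. The force $\partial_jH(y)$ is the left side of (3) with $\omega$ replaced by $\omega'$. Its derivative with respect to $\omega'$ is bounded by $C\sum_nn^{1-s}$. Hence $|\partial_jH(y)|\le C|\omega'-\omega|$ for all $\theta$.

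Suppose that a ring $x$ with spacing $\omega'$ is static under the force $F$. Raise $\theta$ from $-\infty$ until $y$ first touches $x$, say at site $j$. Since $\partial_jH$ is nonincreasing in the other coordinates, $F=\partial_jH(x)\le\partial_jH(y)$. This proves (b).

### D. Incomplete staircase

Average the decomposition of $\Psi_n$ over a ring with spacing $\omega'$. Each $Q_n$ is linear plus periodic, so $Q_n(\xi_{j+n})-Q_n(\xi_j)$ has mean $n\omega'\int_0^1Q_n'$. By (5), the energy per ion is

$$e_\omega+\mu_\omega\omega'+\sum_n\langle R_n(\xi_j,\xi_{j+n})\rangle,$$

where $e_\omega$ and $\mu_\omega$ do not depend on the ring.

Insert (4). Jensen's inequality gives a lower bound, and $\xi_j=j\omega'$ gives an upper bound. Together they yield

$$\beta(\omega')-e_\omega-\mu_\omega\omega'=(1+O(\epsilon))\big[\beta_0(\omega')-\beta_0(\omega)-\beta_0'(\omega)(\omega'-\omega)\big].$$

By continuity this holds for real $\omega'$. So $\beta$ is differentiable at $\omega$, with tangent $e_\omega+\mu_\omega\omega'$. Now take $\omega_1<\omega_2$ in $\mathcal D_\gamma$ and add the identities for $(\omega,\omega')=(\omega_1,\omega_2)$ and $(\omega_2,\omega_1)$:

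$$\beta'(\omega_2)-\beta'(\omega_1)=(1+O(\epsilon))\int_{\omega_1}^{\omega_2}K(\omega)Z_N\,d\omega. \tag{6}$$

For small $\gamma$ the endpoints of $I$ belong to $\mathcal D_\gamma$, and (6) gives $M\ge cZ_N$. Every rational lies in a gap of $\mathcal D_\gamma$. Summing (6) over these gaps bounds the total step width by $C\gamma Z_N$. The choice $\gamma=(V_0/c)^{1/4}$ proves (c) for small $V_0$. For larger $V_0$ it holds trivially after enlarging $C$.

## IV. Ground state of the pinned chain

We consider two classes of substrate.

- **(A)** The piecewise parabola, at any depth $V_0>0$.
- **(B)** A $C^2$ function $f$ that vanishes only at the integers, with $f''(0)>0$, at a depth $V_0\ge V_*$.

The threshold $V_*$ is fixed below and does not depend on $N$. For $f=1-\cos2\pi x$ one may take $V_*=S$, where

$$S=\sum_{n=1}^\infty\max_{J_n}W_n'',\qquad J_n=[n\omega_--\tfrac32,\ n\omega_++\tfrac32].$$

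For the harmonic Coulomb chain this condition reads $g\le1/(8\zeta(3))$.

**Theorem 2.** *Assume (A) or (B), and $\alpha>0$.*

*(a) For $N\le\infty$, the ring ground states with spacing in $I$ have a uniform phonon gap. In case (B), $F_c\ge c>0$ throughout $I$.*

*(b) If $N<\infty$ or $\alpha>1$, the staircase is complete, every rational in $I$ has a step, and*

$$\Delta\mu(p/q)=\frac{K(p/q)}{q^{\alpha+1}}\Big[\zeta(\alpha+1)+O(q^{-1/2})+O\big((q/N)^\alpha\big)\Big]. \tag{7}$$

*(c) If $N=\infty$ and $\alpha>1$, the set of $\mu$ with irrational $\omega(\mu)\in I$ has Hausdorff dimension $2/(\alpha+1)$.*

### A. The potential for the well indices

We first show that the ions sit in convex parts of their wells. In case (B), take a ring ground state and move one ion, with its periodic images, a distance $y\le1/2$ to the nearest integer. By Lemma 1, its two bonds of range $n$ have lengths in a common unit interval. The interaction energy therefore rises by at most $S(y+y^2)$. Minimality gives

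$$f(x_j)\le 3S/(4V_0).$$

Choose $0<y_0<y_1\le1/4$ with $f''>0$ on $[-y_1,y_1]$. Take $V_*$ so large that the last inequality forces $|x_j-m_j|\le y_0$. For the cosine, $V_0\ge S$ gives $\cos2\pi x_j\ge1/4$, which suffices.

Let $U$ be the $C^2$ function that equals $V$ on $[-y_1,y_1]$ and has constant second derivative on either side. In case (A), put $U(y)=4V_0y^2$. In both cases $\kappa\le U''\le C$ for some $\kappa>0$.

Likewise, continue $W_n$ outside $J_n$ with constant second derivative. Then $cn^{-s}\le W_n''\le Cn^{-s}$ on the whole line. Replacing $V(x_j)$ by $U(x_j-m_j)$ and using the continued $W_n$ changes neither the energy nor the forces of a ring ground state.

The Hessian at a ground state is at least $\kappa$, which is the phonon gap. Next apply a force $F>0$ to the modified ring, whose energy is convex, and let $\tilde x$ be its minimizer. The equilibrium equations at the maximum and minimum of $\tilde x_j-x_j$ give $0\le\tilde x_j-x_j\le F/\kappa$. In case (B) and for $F=\kappa(y_1-y_0)$, the ring $\tilde x$ therefore stays in the unmodified region. It is a static state of the original model, which proves (a).

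For a segment of $L$ ions and any real vector $m$, define

$$E_m(x)=\sum_{j=1}^LU(x_j-m_j)+\sum_{\substack{1\le j<k\le L\\k-j\le N}}W_{k-j}(x_k-x_j),\qquad \Phi(m)=\min_xE_m(x).$$

The minimizer $X(m)$ is unique and $C^1$. The Hessian of $E_m$ has the form

$$(A\varphi)_j=D_j\varphi_j+\sum_kc_{jk}(\varphi_j-\varphi_k), \tag{8}$$

where $D_j=U''(x_j-m_j)$ and $c_{jk}$ is the spring constant of the bond $jk$. Appendix B shows that $G=A^{-1}$ obeys

$$c\,c_{jk}\le G_{jk}\le C(1+|j-k|)^{-s}. \tag{9}$$

Differentiating the equilibrium condition gives

$$\frac{\partial X_j}{\partial m_k}=G_{jk}D_k,\qquad \frac{\partial^2\Phi}{\partial m_j\partial m_k}=-D_jG_{jk}D_k<0\quad(j\ne k). \tag{10}$$

For the harmonic model on the parabola, $\Phi$ is the finite-segment version of the quadratic form in Ref. [4]. There, the sign in (10) is the convexity of the Ising coupling, which the use of Refs. [6,7] requires.

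Let $x$ be a ring ground state with well indices $m$, and let $\ell_j=\min(j,L+1-j)$. Only the missing outer ions contribute to $\partial_jE_m(x)$, so $|\partial_jE_m(x)|\le C\ell_j^{-\alpha}$. We apply (9) to the Hessian averaged between $x$ and $X(m)$, and then use strong convexity:

$$|X_j(m)-x_j|\le C\ell_j^{-\alpha},\qquad 0\le E_m(x)-\Phi(m)\le\frac{|\nabla E_m(x)|^2}{2\kappa}=o(L). \tag{11}$$

### B. Devil's staircase

Put $m_j(\omega,\theta)=\lfloor j\omega+\theta\rfloor$ and

$$\beta_L(\omega)=\frac1L\int_0^1\Phi\big(m(\omega,\theta)\big)\,d\theta.$$

For rational $\omega\in I$, each of these sequences belongs to a translate of a ring ground state $x$. Since $N<\infty$ or $\alpha>1$, we have $E_m(x)=L\beta(\omega)+o(L)$. Equation (11) then gives $\beta_L(\omega)\to\beta(\omega)$.

The function $\Phi$ is unchanged when all $m_j$ increase by one. The integrand is thus periodic and piecewise constant in $\theta$, with a jump at $\theta=-j\omega \pmod 1$ for each $j$. While these points are distinct, $L\beta_L$ is linear in $\omega$. Its slope is the sum over $j$ of $j$ times the height of jump $j$.

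At $\omega=p/q$, the jumps of each residue class $\mathcal C=\{j_1<\dots<j_r\}$ modulo $q$ coincide. Start from the sequence just before this common jump, and let $\Phi[\mathcal S]$ be the energy after the indices in $\mathcal S\subset\mathcal C$ have been raised by one. For $i\in\{j_1,\dots,j_{r-1}\}$, split the class into $\mathcal C_-=\{j\in\mathcal C:j\le i\}$ and its complement $\mathcal C_+$.

Just above $p/q$ the indices are raised in the order $j_r,\dots,j_1$. Just below, the order is reversed. Summation by parts gives the contributions of the class to the two slopes:

$$\text{above: }\ j_1\Phi[\mathcal C]-j_r\Phi[\emptyset]+q\sum_i\Phi[\mathcal C_+],\qquad \text{below: }\ j_r\Phi[\mathcal C]-j_1\Phi[\emptyset]-q\sum_i\Phi[\mathcal C_-].$$

Subtracting them and summing over the classes yields the exact formula

$$\beta_L''=\sum_{p/q}w_L(p/q)\,\delta_{p/q},\qquad w_L(p/q)=\frac qL\sum_{i=1}^{L-q}\Gamma_i. \tag{12}$$

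Here $\Gamma_i=\Phi[\mathcal C_-]+\Phi[\mathcal C_+]-\Phi[\mathcal C]-\Phi[\emptyset]$ is the energy of a kink plus an antikink. Raise the indices in $\mathcal C_-$ by $\sigma$ and those in $\mathcal C_+$ by $t$. Equation (10) gives

$$\Gamma_i=\int_0^1\!\!\int_0^1\sum_{j\in\mathcal C_-,\,k\in\mathcal C_+}D_jG_{jk}D_k\,d\sigma\,dt. \tag{13}$$

At most $n$ pairs in this sum are a distance $nq$ apart. Hence (9) implies

$$0\le w_L\le Cq^{-\alpha-1},\qquad\text{and}\qquad w_L\ge cq^{-\alpha-1}\ \text{ if } q\le N,\ L\ge2q. \tag{14}$$

For finite $N$, Appendix B also applies with the exponent $4$ in place of $s$. This gives $w_L\le C_Nq^{-3}$, with a constant that depends on $N$.

The interval $I$ contains $O(q)$ fractions with denominator $q$. So for $\alpha>1$, and for finite $N$, the weights $w_L$ have a summable majorant independent of $L$. The functions $\beta_L$ are convex and converge on a dense set, so $\beta_L''\to\beta''$ as distributions. Along any subsequence on which all the weights converge, dominated convergence gives

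$$\beta''=\sum_{p/q\in I}\Delta\mu(p/q)\,\delta_{p/q},\qquad \Delta\mu=\lim_{L\to\infty}w_L.$$

The limit does not depend on the subsequence. Thus $\beta'$ increases only by jumps at the rationals, and the staircase is complete.

All steps are open, because $G_{j,j+q}$ has a positive lower bound independent of $L$ (Appendix B). Appendix C evaluates (13) and obtains (7). This proves (b).

### C. Fractal dimension

Let $N=\infty$, $\alpha>1$ and $D_*=2/(\alpha+1)$.

Removing the steps with $q\le Q$ leaves $O(Q^2)$ intervals. By completeness and (14), their total length is $O(Q^{1-\alpha})$. By Hölder's inequality, the sum of the $D_*$-th powers of their lengths is

$$O\big(Q^{2(1-D_*)+(1-\alpha)D_*}\big)=O(1).$$

The dimension is therefore at most $D_*$.

For the lower bound, let $\mathcal B_b\subset I$ be the irrationals whose partial quotients are at most $b$. Jarník's theorem states that the Hausdorff dimension of this set tends to one as $b\to\infty$ [19].

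Take $\omega<\omega'$ in $\mathcal B_b$. Denominators of successive upper convergents of $\omega$ have ratio at most $(b+1)^2$. Hence some convergent $p/q\in(\omega,\omega')$ has $q\le C_b(\omega'-\omega)^{-1/2}$. By (14),

$$\beta'(\omega')-\beta'(\omega)\ge c_b(\omega'-\omega)^{1/D_*}.$$

The staircase is thus Hölder continuous with exponent $D_*$ on $\beta'(\mathcal B_b)$. It follows that $\dim\beta'(\mathcal B_b)\ge D_*\dim\mathcal B_b$. Letting $b\to\infty$ proves (c).

### D. Thermodynamic limit of the Coulomb chain

Set $\alpha=1$ and take a sinusoidal lattice. Theorems 1(b) and 2(a) apply directly at $N=\infty$. For $\omega\in\mathcal D_\gamma\cap I$ they give

$$F_c(\omega)=0\ \ \text{for }V_0\le c\gamma^4,\qquad F_c(\omega)>0\ \ \text{for }V_0\ge S.$$

The static friction is therefore not an analytic function of the lattice depth. At fixed charge and density, the infinite Coulomb chain has a true sliding-to-pinned transition.

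The staircase distinguishes the two regimes as well. For every finite $N$, its locked fraction is at most $CV_0^{1/4}$ in a shallow lattice and exactly one in a deep lattice. In the second case the limit $N\to\infty$ has a simple form.

**Theorem 3.** *Let $\alpha=1$, assume (A) or (B), and let $N\to\infty$. Then $|\omega(\mu)-d_0|=O((\ln N)^{-1/2})$. If $\mu$ is drawn uniformly from the interval corresponding to $I$, the ground state is almost surely commensurate, and its period $q$ satisfies*

$$\mathrm{Prob}(q\le N^y)\to y\qquad(0<y\le1). \tag{15}$$

*Proof.* Convexity and (2) give, for small $t>0$,

$$|\beta'-\beta_0'|\le C(tZ_N+1/t).$$

Choose $t$ of order $Z_N^{-1/2}$ and use $Z_N=\ln N+O(1)$. This proves the first claim and gives $M=(1+o(1))\ln N\int_IK$.

The error terms of (7), summed over all fractions in $I$ with $q\le N$, are $O(1)$. Farey fractions are equidistributed, so

$$\sum_{p/q\in I,\ q\le Q}K(p/q)\sim\frac{3Q^2}{\pi^2}\int_IK.$$

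Partial summation and $\zeta(2)=\pi^2/6$ now give

$$\sum_{p/q\in I,\ q\le N^y}\Delta\mu(p/q)=(y+o(1))\ln N\int_IK.$$

Dividing by $M$ proves (15). Almost sure commensurability is the completeness in Theorem 2(b). ∎

### E. Discussion

Measured in the mismatch, a step with $1\ll q\ll N$ has the width $\pi^2/(6q^2\ln N)$ to leading order. Each step shrinks logarithmically and the graph approaches the diagonal, as Ref. [4] predicted. The total length of the steps does not shrink, however. It moves to longer periods according to (15).

The two effects are governed by different sums. The mismatch scale is set by $\sum n^{-\alpha}$, which diverges at $\alpha=1$. Pinning is set by $\sum n^{-\alpha-2}$, which converges. Dividing the interaction by $\ln N$, as in the Kac rescaling of Ref. [4], amounts to multiplying $V_0$ by $\ln N$. It eventually places every fixed lattice above $V_*$ and so hides the sliding phase.

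For the harmonic chain on the parabola, the leading term of (7) is what one expects from inserting the coupling tail of Ref. [4] into the lattice-gas formula of Ref. [7]. The exponent $2/(\alpha+1)$ is the one found for the lattice gas in Ref. [20]. Theorem 2 proves both for ions that move continuously in smooth wells under anharmonic forces. With nearest-neighbour forces and hyperbolic ground states, the dimension is instead zero [11].

## V. Conclusions

Power-law chains have both a sliding and a pinned phase for every $\alpha>0$, including the infinite Coulomb chain. Their staircase is incomplete in shallow lattices. In deep lattices it is complete, with asymptotic step widths that do not depend on the substrate.

We have not computed the constant in the sliding threshold, treated intermediate depths, or shown that only one transition lies between the two regimes. For $\alpha\le1$, the statements about the staircase concern an interaction cut off at range $N$, with estimates uniform in $N$. The statements at fixed density need no cutoff. Trap inhomogeneity and thermal and quantum fluctuations are not included.

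## Appendix A: Determination of the hull function

Let $\|\cdot\|_r$ be the supremum norm of periodic analytic functions on the strip $|\mathrm{Im}\,\theta|\le r$. Choose $\rho\le1$ such that $f$ is analytic on a neighbourhood of the strip of half-width $2\rho$. Write $K_n=K(\omega)n^{-s}$. For complex $|z|\le1$, both $W_n''(n\omega+z)$ and $W_n'''(n\omega+z)$ are $O(K_n)$.

### 1. The linear equation

**Lemma 2.** *Let $\omega\in\mathcal D_\gamma$, $0<\delta<r\le1$ and $\sup_n\|b_n\|_r\le1/2$. If $\varphi$ has zero mean, then*

$$\mathcal Lw:=\sum_{n\le N}K_n\nabla_{-n}\big[(1+b_n)\nabla_nw\big]=\varphi$$

*has a unique analytic solution of zero mean, and $\|w\|_{r-\delta}\le C\gamma^{-2}\delta^{-5}\|\varphi\|_r$.*

*Proof.* Use the Hilbert norm $|w|_r^2=\sum_k|w_k|^2\cosh(4\pi kr)$, which is the mean of $|w|^2$ over the two edges of the strip. It satisfies

$$|w|_r\le\|w\|_r,\qquad |bw|_r\le\|b\|_r|w|_r,\qquad \|w\|_{r-\delta}\le C\delta^{-1}|w|_r.$$

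On functions of zero mean, let $\Omega$ be the positive Fourier multiplier with

$$\Omega_k^2=\sum_{n\le N}K_n|e^{2\pi ikn\omega}-1|^2\ge c\gamma^2k^{-4}.$$

The lower bound comes from the term $n=1$. Put $T_n=K_n^{1/2}\nabla_n\Omega^{-1}$. The adjoint of $\nabla_n$ is $\nabla_{-n}$, and $\sum_n|T_nw|_r^2=|w|_r^2$. Therefore

$$\mathcal L=\Omega(1+B)\Omega,\qquad B=\sum_nT_n^*b_nT_n.$$

By the Cauchy–Schwarz inequality,

$$|\langle v,Bw\rangle|\le\tfrac12\sum_n|T_nv|_r|T_nw|_r\le\tfrac12|v|_r|w|_r.$$

Hence $(1+B)^{-1}$ has norm at most 2 on every strip of half-width at most $r$, however many couplings there are.

Now set $w=\Omega^{-1}(1+B)^{-1}\Omega^{-1}\varphi$. Each factor $\Omega^{-1}$ costs $C\gamma^{-1}\delta^{-2}$ and a loss $\delta/3$ of width. The remaining $\delta/3$ is used to return to the supremum norm. ∎

### 2. The iteration

Suppose that $r\le\rho$ and that $\|u\|_r+\|u'\|_r$ is below a sufficiently small constant $\epsilon_*$. Put $l=1+u'$, $\mathcal E=\mathcal E[u]$ and

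$$K_n(1+b_n)=W_n''(n\omega+\nabla_nu)\,l(\theta)\,l(\theta+n\omega).$$

Then $\|b_n\|_r\le1/2$ for all $n$. The linearization of (3) is

$$D\mathcal E\,v=V''(\theta+u)v+\sum_n\nabla_{-n}\big[W_n''(n\omega+\nabla_nu)\nabla_nv\big].$$

Differentiating $\mathcal E$ in $\theta$ gives $D\mathcal E\,l=\mathcal E'$. Expanding the differences then gives

$$l\,D\mathcal E\,(lw)=\mathcal Lw+lw\,\mathcal E'.$$

The function $l\mathcal E$ has zero mean, since

$$\int_0^1l\mathcal E\,d\theta=\int_0^1\Big[V(\theta+u)+\sum_n\big(W_n(n\omega+\nabla_nu)-W_n(n\omega)\big)\Big]'d\theta=0.$$

Solve $\mathcal Lw=-l\mathcal E$ by Lemma 2 and set $v=lw$. Then $\mathcal E+D\mathcal E\,v=w\mathcal E'$. The Taylor remainder of $\mathcal E[u+v]$ is at most $C(V_0+\sum_nK_n)\|v\|^2$. With $\varepsilon=\|\mathcal E\|_r$, Cauchy's estimate yields

$$\|v\|_{r-2\delta}+\|v'\|_{r-2\delta}\le C\gamma^{-2}\delta^{-6}\varepsilon,\qquad \|\mathcal E[u+v]\|_{r-2\delta}\le C\gamma^{-4}\delta^{-10}\varepsilon^2.$$

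Start from $u=0$, $r=\rho$ and $\varepsilon_0\le CV_0$, and use $\delta_k=2^{-k}\rho/8$ at step $k$. The errors obey $\varepsilon_{k+1}\le C_1\gamma^{-4}2^{10k}\varepsilon_k^2$. So $e_k=C_1\gamma^{-4}2^{10(k+1)}\varepsilon_k$ satisfies $e_{k+1}\le e_k^2$.

If $V_0\le c\gamma^4$, then $e_0\le1$, and hence $\varepsilon_k\le2^{-10k}\varepsilon_0$. The corrections and their derivatives sum to at most $CV_0/\gamma^2<\epsilon_*$, which justifies every step by induction. The iteration converges on the strip of half-width $\rho/2$ to a solution of (3). By the uniqueness in Lemma 2, each correction is real on the real axis.

## Appendix B: Determination of the response matrix

Algebraic decay of inverse matrices is known in general settings [21]. For (8) a short proof suffices. We assume only $\kappa\le D_j\le C$ and $0\le c_{jk}\le C|j-k|^{-s}$ with $s>2$.

The matrix $A$ is strictly diagonally dominant and has nonpositive off-diagonal entries. Its inverse is therefore a convergent series of nonnegative terms, indexed by paths. The one-step path gives $G_{jk}\ge c_{jk}/(A_{jj}A_{kk})$, which is the lower bound in (9). Since $c_{j,j+1}\ge c$ in our models, the nearest-neighbour path gives $G_{jk}\ge c^{|j-k|+1}$.

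For the upper bound, fix $k$ and let $\psi_j=(1+|j-k|/R)^{-s}$ with $R\ge1$. Put $y=R+|j-k|$, so that $\psi_j=(R/y)^s$.

For $|i-j|\le y/2$ we have $|\psi_i-\psi_j|\le C|i-j|\psi_j/y$. For the remaining $i$,

$$\sum_{|i-j|>y/2}|i-j|^{-s}(\psi_i+\psi_j)\le Cy^{-s}R+Cy^{1-s}\psi_j\le CR^{1-s}\psi_j.$$

Together these give $\sum_ic_{ji}|\psi_i-\psi_j|\le C\psi_j/R$. For a large fixed $R$ we conclude that

$$(A\psi)_j\ge\tfrac\kappa2\psi_j\ge\tfrac\kappa2\delta_{jk}.$$

Applying the nonnegative matrix $G$ gives $G_{jk}\le2\psi_j/\kappa$, which proves (9).

## Appendix C: Determination of the step widths

For bounded $q$, Eq. (7) follows from (14), so let $q$ be large. Write $\omega=p/q$ and fix $i$. Let $X(\sigma,t)$ be the minimizer in (13), and set $\varphi=\partial_\sigma X$ and $\chi=\partial_tX$. By (10),

$$A\varphi=D\mathbf 1_{\mathcal C_-},\qquad A\chi=D\mathbf 1_{\mathcal C_+}.$$

### 1. Reduction to bonds across the kink

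Divide the sites into cells $-q/2<a-i-kq\le q/2$, labelled by $k\in\mathbb Z$. Call a site *left* if $k\le0$ and *right* otherwise. Then $A\varphi$ vanishes on the right and $A\chi$ vanishes on the left. The integrand of (13) is therefore

$$\sum_{a\ \rm left}\big[\chi_a(A\varphi)_a-\varphi_a(A\chi)_a\big]=\sum_{a\ {\rm left},\ b\ \rm right}c_{ab}J_{ab},\qquad J_{ab}=\varphi_a\chi_b-\chi_a\varphi_b. \tag{16}$$

The diagonal terms cancel, and so do the bonds with both ends on the left.

For $a$ in cell $k$, put $\varrho_a=(1+|a-i-kq|)^{-s}$. Equation (9) gives

$$0\le\varphi_a,\chi_a\le C\varrho_a,\qquad \chi_a\le Cq^{-s}\ \text{on the left},\qquad \varphi_b\le Cq^{-s}\ \text{on the right}. \tag{17}$$

The *core* of a cell consists of the sites within $\sqrt q$ of its centre. The sum of $\varrho_a$ is $O(1)$ over a cell and $O(q^{-1/2})$ over the part outside the core.

Bonds in (16) with $b-a<q/4$ have both ends at least $q/4$ from the cell centres. They contribute $O(q^{-2s})$.

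Every other bond joins cells $n\ge1$ apart and has $b-a\ge nq/4$. There are $n$ pairs of cells for each $n$. Each pair contributes $O((nq)^{-s})$, of which only $O((nq)^{-s}q^{-1/2})$ comes from bonds with an end outside a core. All pairs of cells with $(n+1)q>N$ together contribute $O(q^{-s}(q/N)^\alpha)$.

For the remaining core-to-core bonds, (11) and (17) give $X_b-X_a=(b-a)\omega+O(1)$. Hence

$$c_{ab}=K(\omega)(nq)^{-s}\big(1+O(q^{-1/2})\big). \tag{18}$$

### 2. The sum rule

The quantity $J_{ab}$ is the Jacobian of $(X_a,X_b)$ with respect to $(\sigma,t)$. Let $\Delta_a=X_a(1,1)-X_a(0,0)$, so that $0\le\Delta_a\le C\varrho_a$. Green's theorem on the unit square gives

$$\int\!\!\int J_{ab}\,d\sigma\,dt=\oint\big(X_a-X_a(0,0)\big)\,dX_b=\Delta_a\Delta_b+O\big(q^{-s}(\varrho_a+\varrho_b)\big). \tag{19}$$

The product comes from the side $\sigma=1$, and (17) bounds all other terms. Summed over two cores, the error is $O(q^{1/2-s})$.

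The well indices at $(0,0)$ and $(1,1)$ are $\lfloor j\omega+\theta\rfloor$ and $\lfloor j\omega+\theta+1/q\rfloor$ for some $\theta$. They belong to ring ground states $x_j$ and $x_{j+n_0}-k_0$, where $n_0\omega-k_0=1/q$. The difference of these two rings, summed over $q$ consecutive sites, is exactly

$$q(n_0\omega-k_0)=1.$$

By (11), the sum of $\Delta_a$ over any fixed cell therefore tends to 1 as $\ell_i\to\infty$. In this limit the sum over its core is $1+O(q^{-1/2})$. This sum rule is why the shape and depth of the substrate drop out.

Combine (16), (18) and (19). The bound $O((nq)^{-s})$ is summable over pairs of cells, so dominated convergence gives, as $\ell_i\to\infty$,

$$\Gamma_i=K(\omega)q^{-s}\Big[\sum_{n\ge1}n^{1-s}+O(q^{-1/2})+O\big((q/N)^\alpha\big)\Big]+o(1).$$

The $\Gamma_i$ are uniformly bounded, so the indices near the ends of the segment do not affect the average (12) as $L\to\infty$. Since $\sum_nn^{1-s}=\zeta(\alpha+1)$, multiplication by $q$ gives (7).

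## References

[1] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[2] I. García-Mata, O. V. Zhirov, and D. L. Shepelyansky, Eur. Phys. J. D **41**, 325 (2007).

[3] A. Bylinskii, D. Gangloff, I. Counts, and V. Vuletić, Nat. Mater. **15**, 717 (2016).

[4] R. Menu, J. Yago Malo, V. Vuletić, M. L. Chiofalo, and G. Morigi, *Fractal ground state of mesoscopic ion chains in periodic potentials*, arXiv:2403.15843.

[5] H. U. Beyeler, L. Pietronero, and S. Strässler, Phys. Rev. B **22**, 2988 (1980).

[6] J. Hubbard, Phys. Rev. B **17**, 494 (1978).

[7] P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[8] S. Aubry, J. Phys. C **16**, 2497 (1983).

[9] T. Shi and J. Xue, *The Hubbard–Wigner model: from Aubry–Mather theory to fractional quantum Hall effects*, arXiv:2611.02429.

[10] S. Aubry, in *Twist Mappings and Their Applications* (Springer, New York, 1992).

[11] T. Shi and J. Xue, *On Aubry's completeness conjecture*, arXiv:2605.00305.

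[12] R. de la Llave, Ann. Henri Poincaré **9**, 835 (2008).

[13] Y. An, R. de la Llave, X. Su, D. Wang, and D. Yao, *KAM theory for almost-periodic equilibria in one dimensional almost-periodic media*, arXiv:2411.05367.

[14] M. Levi and J. Moser, Proc. Sympos. Pure Math. **69**, 733 (2001).

[15] S. M. Kozlov, Trudy Moskov. Mat. Obshch. **46**, 99 (1983).

[16] X. He and Z. You, *KAM theory for quasi-periodic equilibrium of generalized Frenkel-Kontorova model in $\mathbb Z^d$*, arXiv:2611.08885.

[17] A. Candel and R. de la Llave, Commun. Math. Phys. **192**, 649 (1998).

[18] X. Su and R. de la Llave, *A continuous family of equilibria in ferromagnetic media are ground states*, arXiv:1506.03582.

[19] V. Jarník, Prace Mat.-Fiz. **36**, 91 (1928).

[20] R. Bruinsma and P. Bak, Phys. Rev. B **27**, 5824 (1983).

[21] S. Jaffard, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 461 (1990); C. Baesens and R. S. MacKay, Helv. Phys. Acta **72**, 23 (1999).
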